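\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Im{\operatorname{Im}}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\def\S{\mathcal{S}}
\def\M{\mathcal{M}}
\def\wA{\widetilde{A}}
\def\wB{\widetilde{B}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Recurrences with a transition point at the origin]
{Recurrences with a Transition Point at the Origin: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $y_{n+1}-(A_nx+B_n)y_n+y_{n-1}=0$, where
$A_n\sim n^{-\theta}\sum\alpha_sn^{-s}$, $B_n\sim\sum\beta_sn^{-s}$,
$\theta\neq0,2$, $\beta_0=2$ and $\beta_1=0$. A theorem of Cao and Li gives two
solutions with expansions in Bessel functions, uniform across the transition
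point at the origin. We show that this theorem is false as stated, and give a
short proof of a corrected form. Their error bound is valid whenever the
coefficients of the expansion are bounded, a condition that cannot be dropped,
with one unavoidable exception for $\theta>2$. With no such condition, a weighted
bound holds whenever the argument of the Bessel functions stays away from zero.
The proof rests on one $2\times2$ differential system, one transport equation and
one contraction.
\end{abstract}

\section{Introduction}

For many families of orthogonal polynomials, the three-term recurrence relation
is the only explicit information from which the behavior for large degree can be
found. After a renormalization, the relation reads
\begin{equation}\label{eq:rec}
y_{n+1}-(A_nx+B_n)y_n+y_{n-1}=0,
\end{equation}
and in many applications its coefficients are real with
\begin{equation}\label{eq:AB}
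A_n\sim n^{-\theta}\sum_{s=0}^\infty\frac{\alpha_s}{n^s},\qquad
B_n\sim\sum_{s=0}^\infty\frac{\beta_s}{n^s},\qquad\alpha_0\neq0.
\end{equation}
For fixed $x$, the asymptotic theory of such equations goes back to Birkhoff and
Trjitzinsky \cite{BT}, and was made accessible by Wong and Li \cite{WL}. The
critical case $\beta_0=\pm2$ has been studied more recently by Yafaev \cite{Ya}.

When $x$ varies with $n$, one puts $x=N^\theta t$, where $N$ is a shift of $n$.
The roots of the characteristic equation $\rho^2-(\alpha_0t+\beta_0)\rho+1=0$
then coalesce at the two \emph{transition points}, where $\alpha_0t+\beta_0=\pm2$.
Wang and Wong obtained Airy-type expansions at a nonzero transition point when
$\theta\neq0$ \cite{WW1}, and Bessel-type expansions when $\theta=0$ \cite{WW2}.
For the Airy case see also Geronimo, Bruno and Van Assche \cite{GBV}, and for a
survey see \cite{WZ}. The remaining case, with $\theta\neq0$ and a transition
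point at $t=0$, is the subject of Cao and Li \cite[Theorem 1]{CL}. We know of no
other proof of their theorem, and of no published correction.

Our aim is to give a simpler proof. It must be said at once that \emph{the
theorem is false as stated}: its leading term already fails for $A_n=-1/n$,
$B_n=2+n^{-3}$ (Example~\ref{ex:1}). The argument in \cite[\S6]{CL} takes the
coefficients of the expansion to be bounded near $t=0$. But each step of the
recursion that defines them involves a division by $\sqrt t$, and in general they
are unbounded. What we prove is therefore a corrected theorem. Its first part has
the hypotheses of \cite{CL}, and its error bound carries a weight that matters only
near $t=0$. Its second part recovers the original bound when the coefficients are
bounded, apart from one case in which that bound is still false
(Example~\ref{ex:2}). Both parts cover all $\theta\neq0,2$, real and imaginary
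orders, and the limit $t\to-\infty$, and they are proved together.

The form of the expansion is that of \cite{CL}, which follows \cite{WW2} and
Olver \cite[Chap.~12]{Ol}. The idea of shifting a special function by means of its
differential equation is used in \cite{CL,GBV,WW1,WW2}. The simplification here
is to shift the vector $(Z_\nu,Z_{\nu+1})$ in the variable $N$ itself. Gronwall's
inequality then gives all the uniform bounds, replacing the explicit expansions
of \cite[\S\S3, 5]{CL}, and the recursion for the coefficients becomes a single
line. In the error analysis we choose the base points of the sums as in Levinson's
theorem \cite{Le} and its discrete form \cite{BL}. No result of these papers is
assumed. From outside we use only the recurrence relations, the cross product and
the leading asymptotics of Bessel functions \cite[Chap.~10]{NIST}.

\section{The form of the expansion}

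As in \cite{CL}, we assume $\theta\neq0,2$, $\alpha_0<0$, $\beta_0=2$ and
$\beta_1=0$. Put $N=n+\tau_0$ with $\tau_0=-\alpha_1/(\alpha_0\theta)$, and
$t=N^{-\theta}x$. Then
\begin{equation}\label{eq:Psi}
\Psi_n:=A_nx+B_n\sim\alpha_0t+2+\sum_{s=2}^\infty\frac{\alpha_s't+\beta_s'}{N^s},
\qquad\beta_2'=\beta_2,
\end{equation}
and the transition points are $0$ and $t_2=-4/\alpha_0$. Since $t$ has the sign of
$x$, we treat each side of the origin separately. Let $I$ be $(-\infty,0)$, or
$[t_*,0)$, or $(0,t_*]$ with $t_*<t_2$. We write
\[
\kappa=1-\frac\theta2,\qquad h=\min(1,|t|^{1/2}),\qquad D=-\theta t\frac{d}{dt}.
\]
Thus $D$ is the action of $N\,d/dN$, at fixed $x$, on functions of $t$. The
notation $f\lesssim g$ means $f=O(g)$ uniformly in $x$ and $n$, and $f\asymp g$
means $f\lesssim g\lesssim f$.

The characteristic roots are $\e^{\pm\i\phi}$, where
\[
\phi(t)=\operatorname{sgn}(\kappa)\arccos(1+\alpha_0t/2).
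\]
For $t<0$, both the arccosine and $\sqrt t$ are taken on the positive imaginary
axis. A Bessel function of argument $N\zeta(t)$ oscillates at the right rate if
$d(N\zeta)/dN=\phi$, that is, if
\begin{equation}\label{eq:zeta}
\zeta+D\zeta=\phi.
\end{equation}
We call a solution of \eqref{eq:zeta} \emph{admissible}, with exponent
$\gamma\in(0,1]$, if
\begin{equation}\label{eq:adm}
\zeta/\sqrt t>0\quad\text{and}\quad\omega:=\phi/\zeta=\kappa+O(h^\gamma)
\qquad\text{on }I.
\end{equation}
When $\theta>2$ we also require that $\gamma\theta/(\theta-2)$ not be an integer,
which can be arranged by decreasing $\gamma$ slightly.

After an integration by parts, the function chosen in \cite[(4.9), (4.10)]{CL} is
\begin{equation}\label{eq:CLzeta}
\zeta=\int_0^1\phi(tu^{-\theta})\,du\quad(\theta<2),\qquad
\zeta=-\int_1^\infty\phi(tu^{-\theta})\,du\quad(\theta>2),
\end{equation}
with the convention $\phi=\pi$ on $[t_2,\infty)$. It is admissible on every $I$.
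Indeed, the part $\frac12\le u\le2$ of the integral gives $|\zeta|\gtrsim|\phi|$.
Moreover $\phi/\sqrt t$ is analytic at $0$, so termwise integration of
\eqref{eq:zeta} gives $\zeta=\phi/\kappa+C|t|^{1/\theta}+O(|t|^{3/2}\log|t|)$ as
$t\to0$. Here $C=0$ unless $0<\theta<2$, because otherwise \eqref{eq:CLzeta} is
$O(|t|^{1/2})$. So $\gamma=2/\theta-1$ if $1<\theta<2$, and $\gamma=1$ in all other
cases, subject to the proviso for $\theta>2$. We allow other solutions of
\eqref{eq:zeta} in order to include the one without the term $C|t|^{1/\theta}$,
which is used in \cite[\S7]{CL}.

At $x=0$, equation \eqref{eq:rec} suggests solutions of order $N^g$ with
$g(g-1)=\beta_2$. For small $x$, the function $N^{1/2}J_\nu(N\zeta)$ varies like
$N^{1/2+\kappa\nu}$. This dictates the order
\begin{equation}\label{eq:nu}
\nu=\frac{\sqrt{1+4\beta_2}}{|\theta-2|},\qquad\text{so that}\qquad
(\kappa\nu+\tfrac12)(\kappa\nu-\tfrac12)=\beta_2.
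\end{equation}
Let $W_\nu=Y_\nu-\i J_\nu$. For $(y,Z)=(P,J)$ and $(y,Z)=(Q,W)$ we seek solutions
\begin{equation}\label{eq:exp}
\begin{aligned}
y_n=N^{\frac12}\left(\frac{4\zeta^2}{4-(\alpha_0t+2)^2}\right)^{\frac14}
\Bigg[&Z_\nu(N\zeta)\sum_{s=0}^p\frac{\wA_s(t)}{N^s}\\
&+Z_{\nu+1}(N\zeta)\sum_{s=0}^p\frac{\wB_s(t)}{N^s}+\varepsilon_n^Z\Bigg],
\end{aligned}
\end{equation}
with $\wA_0=1$ and $\wB_0=0$. The assertion of \cite[Theorem 1]{CL} is that, for
$-\infty<t\le t_2-\sigma$ and any $\sigma>0$,
\begin{equation}\label{eq:CL}
|\varepsilon_n^Z|\le\frac{M_p}{N^{p+1}}
\big[|Z_\nu(N\zeta)|+|Z_{\nu+1}(N\zeta)|\big].
\end{equation}
The corrected statement is as follows.

\begin{thm}\label{thm:1}
Let $\zeta$ be admissible on $I$, for instance the function \eqref{eq:CLzeta}.
The recursion \eqref{eq:tr} below has solutions with
$\wA_s,\wB_s=O(h^{\gamma-s})$ for $s\ge1$, unique if $0<\theta<2$. Fix such
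solutions, an integer $p\ge0$ and a number $\sigma>0$. Then there are constants
$M_p$ and $n_0$ for which the following statements hold for $n\ge n_0$ and $t\in I$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:rec} has linearly independent solutions $P_n(x)$
and $Q_n(x)$ of the form \eqref{eq:exp} such that, for $N|t|^{1/2}\ge\sigma$,
\begin{equation}\label{eq:new}
|\varepsilon_n^Z|\le\frac{M_p\,h^{\gamma-p-1}}{N^{p+1}}
\big[|Z_\nu(N\zeta)|+|Z_{\nu+1}(N\zeta)|\big].
\end{equation}
\item[(ii)] If every $\wA_s$ and $\wB_s$ is bounded on $I$, the two solutions can
be chosen so that \eqref{eq:CL} holds for all $t\in I$. The only exception concerns
$Q$ when $\theta>2$ and $t<0$. In that case one choice of $Q$ satisfies
\eqref{eq:CL} for $N|t|^{1/2}\ge\sigma$, and another for $N|t|^{1/2}\le\sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) gives \eqref{eq:CL} for every $p$ when $|t|\ge\sigma$. If $\gamma=1$, it
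also gives \eqref{eq:CL} for $p=0$ throughout $N|t|^{1/2}\ge\sigma$, which reaches
into the zone where $N\zeta$ is bounded. The point $t=0$ is omitted because
$W_\nu$ is singular there. The other signs of $\alpha_0$ and $\beta_0$ reduce to
ours by $x\mapsto-x$ and $y_n\mapsto(-1)^ny_n$.
\end{rem}

\begin{rem}
The hypothesis of (ii) is necessary for \eqref{eq:CL} to hold with one pair of
solutions for all $p$, as it is derived in \cite{CL}. Indeed, subtracting the
expansions of orders $p$ and $p+1$ gives
\[
|\wA_{p+1}Z_\nu+\wB_{p+1}Z_{\nu+1}|\le(M_p+M_{p+1}/N)(|Z_\nu|+|Z_{\nu+1}|)
\]
for $Z=J,W$. Fix $t$ and let $N\to\infty$. Cramer's rule and \eqref{eq:bessel}
below yield $|\wA_{p+1}|+|\wB_{p+1}|\lesssim M_p$. Lemma~\ref{lem:reg} shows how
restrictive the hypothesis is.
\end{rem}

\section{A lemma on shifts}

Let $\S_a$ be the class of smooth scalar, vector or matrix functions on $I$ with
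$D^kf=O(h^a)$ for all $k\ge0$. Our functions will extend smoothly a little beyond
$t_*$, so the shifts $N\mapsto N\pm1$ cause no difficulty there. From
$\sin^2(\phi/2)=t/t_2$ we read off
\begin{equation}\label{eq:phi}
\begin{gathered}
|\phi|\gtrsim h,\qquad|\sin\phi|\asymp h(1+|t|),\qquad
\e^{|\Im\phi|}\asymp1+|t|,\\
\frac{1+|t|}{\sin\phi}\in\S_{-1},\qquad D\phi=-\theta\tan\frac\phi2\in\S_1.
\end{gathered}
\end{equation}
Likewise, $\cot\phi\,D\phi$ and $D\phi/\phi$ belong to $-\theta/2+\S_2$. Equation
\eqref{eq:zeta} gives $D\omega=\omega(1+D\phi/\phi-\omega)$. Hence
\eqref{eq:adm} implies $\omega-\kappa\in\S_\gamma$, by induction on the number of
derivatives.

Fix $x$, regard $N$ as a continuous variable, and put
\[
V^Z(N)=\left|\frac{N\zeta}{\sin\phi}\right|^{\frac12}
\begin{pmatrix}Z_\nu(N\zeta)\\Z_{\nu+1}(N\zeta)\end{pmatrix},\quad
E=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
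\]
The scalar factor is the one in \eqref{eq:exp}. The relations
$Z_\nu'(\xi)=\nu Z_\nu/\xi-Z_{\nu+1}$ and
$Z_{\nu+1}'(\xi)=Z_\nu-(\nu+1)Z_{\nu+1}/\xi$ show that $V=V^Z$ satisfies
\begin{equation}\label{eq:ode}
\frac{dV}{dN}=\Big(\phi E+\frac{\Gamma}{N}\Big)V,\qquad
\Gamma=(\nu+\tfrac12)\omega H-\tfrac12\cot\phi\,D\phi.
\end{equation}
Here scalars stand for multiples of the identity. We have
$\Gamma-\Gamma_0\in\S_\gamma$, where $\Gamma_0=(\nu+\frac12)\kappa H+\theta/4$ is
diagonal with first entry $\kappa\nu+\frac12$.

Let $z=1/N$ and $t_u=(1+zu)^{-\theta}t$. Then $V(N+u)=T(u)V(N)$, where the matrix
$T(u)=T(u;t,z)$ is defined by
\begin{equation}\label{eq:T}
\partial_uT=\Omega T,\qquad T(0)=1,\qquad
\Omega=\phi(t_u)E+\frac{z}{1+zu}\Gamma(t_u).
\end{equation}
We now treat $t$ and $z$ as independent variables.

\begin{lem}\label{lem:T}
For $|u|\le1$, small $|z|$ and all $j,k\ge0$,
\begin{align}
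\partial_z^jD^kT&=O(1+|t|),\label{eq:T1}\\
\partial_z^jD^k\big[T-(1+zu)^{\Gamma_0}\big]&=O(h^\gamma)
\qquad\text{if }|t|\le1.\label{eq:T2}
\end{align}
At $z=0$ we have $T(\pm1)=\cos\phi\pm E\sin\phi$ and $\partial_z[T(1)+T(-1)]=0$.
\end{lem}

\begin{proof}
For any $f$ we have $\partial_z[f(t_u)]=u(1+zu)^{-1}(Df)(t_u)$. Hence
$\Omega-\phi(t)E$ is bounded, and so is $\partial_z^jD^k\Omega$ for $j+k\ge1$.
Since $\|\e^{u\phi E}\|=\e^{|u\Im\phi|}$, Gronwall's inequality bounds the
propagator of \eqref{eq:T} from $v$ to $u$ by $O(\e^{|u-v||\Im\phi|})$.
Differentiating \eqref{eq:T} and using Duhamel's formula, we get
$\partial_z^jD^kT=O(\e^{|u\Im\phi|})$ by induction on $j+k$. This gives
\eqref{eq:T1}.

The matrix $(1+zu)^{\Gamma_0}$ solves \eqref{eq:T} with $\Omega$ replaced by
$z(1+zu)^{-1}\Gamma_0$. For $|t|\le1$, this differs from $\Omega$ by $O(h^\gamma)$,
together with all derivatives. So the same induction gives \eqref{eq:T2}.

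At $z=0$ we have $T(u)=\e^{u\phi E}$. Since $EH=-HE$, Duhamel's formula gives
\begin{align*}
\partial_zT(\pm1)&=\int_0^{\pm1}\e^{(\pm1-u)\phi E}\,(u\,D\phi\,E+\Gamma)\,
\e^{u\phi E}\,du\\
&=\pm\Big[(\nu+\tfrac12)\frac{\sin\phi}{\zeta}H-\frac{D\phi}{2\sin\phi}\Big].
\qedhere
\end{align*}
\end{proof}

\section{Formal solutions}

For a row vector $f(t)$, substitute $y_n=N^{-s}f(t)V(N)$ in the left-hand side of
\eqref{eq:rec}. The result is $N^{-s}(\M_sf)V(N)$, where
\[
\M_sf=\sum_\pm(1\pm z)^{-s}f(t_{\pm1})T(\pm1)-\Psi_nf.
\]
Let $f\in\S_a$. By \eqref{eq:Psi}, Lemma~\ref{lem:T} and Taylor's theorem in $z$,
we have for every $q$
\begin{equation}\label{eq:M}
\M_sf=\sum_{k=1}^{q-1}z^k\M_{s,k}f+O\big(z^qh^a(1+|t|)\big),\qquad
\M_{s,k}f\in(1+|t|)\S_a.
\end{equation}
Here the $\M_{s,k}$ are linear differential operators in $D$. There is no term
with $k=0$, because $2\cos\phi=\alpha_0t+2$. The last assertion of
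Lemma~\ref{lem:T} gives
\[
\M_{s,1}f=2\sin\phi\,(D-s)fE.
\]
For $c_0=(1,0)$ we have $\M_{0,1}c_0=0$, and moreover
\begin{equation}\label{eq:gain}
\M_{0,2}c_0\in(1+|t|)\S_\gamma.
\end{equation}
Indeed, by \eqref{eq:T2}, near the origin $\M_{0,2}c_0$ equals
$[(\kappa\nu+\frac12)(\kappa\nu-\frac12)-\beta_2]c_0$ up to a term in $\S_\gamma$,
and the bracket vanishes by \eqref{eq:nu}.

Write $c_s=(\wA_s,\wB_s)$. The series $\sum N^{-s}c_sV$ solves \eqref{eq:rec}
formally if
\begin{equation}\label{eq:tr}
2\sin\phi\,(s-D)c_sE=\sum_{k=0}^{s-1}\M_{k,s+1-k}c_k,\qquad s=1,2,\dots.
\end{equation}
This is the recursion of Theorem~\ref{thm:1}. As in \cite{CL}, it expresses the
vanishing of the coefficients of $Z_\nu$ and $Z_{\nu+1}$. For $0<\theta<2$ we shall
integrate it from the origin, so our coefficients are those of
\cite[(4.26), (4.27)]{CL}.

\section{Size of the coefficients}

\begin{lem}\label{lem:c}
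Equations \eqref{eq:tr} have solutions with $c_s=O(h^{\gamma-s})$ for $s\ge1$,
unique if $0<\theta<2$. Any such solutions satisfy $c_s\in\S_{\gamma-s}$.
\end{lem}

\begin{proof}
We use induction on $s$. The right-hand side of \eqref{eq:tr} lies in
$(1+|t|)\S_{\gamma-s+1}$. For $s=1$ this is \eqref{eq:gain}, and for $s\ge2$ it
follows from \eqref{eq:M} and $\gamma\le1$. By \eqref{eq:phi}, the equation
therefore reads $(s-D)c_s=F$ with $F\in\S_{\gamma-s}$. It is solved by
\[
c_s(t)=\frac1\theta\,|t|^{-s/\theta}\int_{t_0}^t|v|^{s/\theta}F(v)\,\frac{dv}{v}.
\]
The majorant $|v|^{s/\theta}h(v)^{\gamma-s}$ is a power of $|v|$, with exponent
$s/\theta-(s-\gamma)/2$ for $|v|<1$ and $s/\theta$ for $|v|>1$. Both exponents are
positive if $0<\theta<2$, and both are negative if $\theta<0$. If $\theta>2$, the
second is positive, and the first is nonzero by our proviso on $\gamma$.

Let $t_0$ be the point of $I$, or the end of $I$, at which the majorant is least.
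The integral is then bounded by a multiple of the majorant at $t$, so
$c_s=O(h^{\gamma-s})$. The derivatives are estimated from $Dc_s=sc_s-F$. If
$0<\theta<2$, the homogeneous solution $|t|^{-s/\theta}$ is not $O(h^{\gamma-s})$,
which gives uniqueness.
\end{proof}

The next two lemmas are needed only for part (ii).

\begin{lem}\label{lem:bdd}
If $c_s$ is bounded, then $c_s\in\S_0$.
\end{lem}

\begin{proof}
Only the limit $t\to0$ is in question. Consider the functions having a termwise
differentiable asymptotic expansion in terms $|t|^a\log^l|t|$, with $a$ real,
$l=0,1,\dots$, and finitely many terms below any given order. They form an algebra
which is closed under $D$, under substitution into convergent power series, and
under solving $(s-D)f=F$ for real $s$. It contains $\phi^{\pm1}$ and $\zeta$, hence
also $\omega$ and the entries of $\Gamma$.

By Duhamel's formula, the coefficients of $\M_{s,k}$ are polynomials in $t$,
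$D^j\phi$ and the entries of $D^j\Gamma$, with coefficients entire in $\phi$. So
every $c_s$ has an expansion of this kind. If $c_s$ is bounded, its expansion
consists of a constant and terms with $a>0$, and every $D^kc_s$ is bounded.
\end{proof}

Call a row vector \emph{regular} if it has the form $(f_1,\sqrt t\,f_2)$ with
$f_1,f_2$ analytic at $t=0$. If $\theta>0$ and $2/\theta$ is not an odd integer,
termwise integration gives exactly one solution of \eqref{eq:zeta} with
$\zeta/\sqrt t$ analytic at $0$. For $\theta>2$ it is the only admissible solution,
since $|t|^{1/\theta}$ is not $O(|t|^{1/2})$.

\begin{lem}\label{lem:reg}
Let $\theta>0$, and let $\zeta/\sqrt t$ be analytic at $0$. If all the $c_s$ are
bounded, they are regular. Given the $\alpha_s'$ and $\beta_2$, equations
\eqref{eq:tr} have bounded solutions for exactly one sequence
$\beta_3',\beta_4',\dots$.
\end{lem}

\begin{proof}
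The matrix $\Gamma$ is diagonal and analytic in $t$, while $\phi E$ is
off-diagonal and $\phi/\sqrt t$ is analytic. So right multiplication by $T$
preserves regular vectors, and so do the $\M_{s,k}$. If $c_0,\dots,c_{s-1}$ are
regular, \eqref{eq:tr} becomes
\[
2\sin\phi\,(s-D)(\wB_s,-\wA_s)=(f_1,\sqrt t\,f_2)
\]
with $f_1,f_2$ analytic. Now $(s-D)t^a=(s+\theta a)t^a$. If $f_1(0)\neq0$, every
solution $\wB_s$ is unbounded. If $f_1(0)=0$, termwise integration gives a regular
solution, and it is the only bounded one.

For $s=1$ we have $f_1(0)=0$ by \eqref{eq:gain}. For $s\ge2$, the number $f_1(0)$
is $-\beta_{s+1}'$ plus a quantity determined by the $\alpha_k'$ and
$\beta_2',\dots,\beta_s'$.
\end{proof}

\section{Estimation of the error terms}

We now prove (i) and (ii) together. Put $h_0=h$ in case (i), and $h_0=1$ in case
(ii). Four constants will be chosen large, in this order: an integer $K>p$, a
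number $\lambda>\max(1,\sigma)$, and integers $n_1$ and $n_0$. Define
\[
c(N)=\sum_{s=0}^K\frac{c_s}{N^s},\qquad r_n^Z=c(N)V^Z(N),\qquad
\eta=N^{-K}h_0^{\gamma-K}.
\]
Apply \eqref{eq:M} to $c_s$ with $q=K+2-s$. By \eqref{eq:tr} and
Lemmas~\ref{lem:c} and~\ref{lem:bdd}, the residual
$R_n^Z=r_{n+1}^Z-\Psi_nr_n^Z+r_{n-1}^Z$ satisfies
\begin{equation}\label{eq:res}
|R_n^Z|\lesssim N^{-2}\eta\,(1+|t|)\,|V^Z|.
\end{equation}
When $Nh_0\gtrsim1$, both $\eta$ and the terms $N^{-s}c_s$ with $p<s\le K$ are
$O(N^{-p-1}h_0^{\gamma-p-1})$. It therefore suffices to find independent solutions
such that, in the stated ranges,
\begin{equation}\label{eq:goal}
|P_n-r_n^J|\lesssim\eta\,|V^J|,\qquad|Q_n-r_n^W|\lesssim\eta\,|V^W|.
\end{equation}

Fix $x$. Split the indices $n\ge n_1$ for which $t\in I$ into the \emph{outer
range} $Nh\ge\lambda$ and the \emph{inner range} $Nh<\lambda$. On the latter, $t$
is small and $Nh=|x|^{1/2}N^\kappa$. Both ranges are intervals. The inner range
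comes first if $\theta<2$, and last if $\theta>2$. A solution constructed on one
range is extended to all $n$ by \eqref{eq:rec}.

\subsection{The outer range}
Put $\chi=\Im(N\zeta)\ge0$ and
\[
v^J=|\sin\phi|^{-1/2}\e^{\chi},\qquad v^W=|\sin\phi|^{-1/2}\e^{-\chi}.
\]
Recall that $J_{\nu+1}W_\nu-J_\nu W_{\nu+1}=2/(\pi\xi)$ at the argument $\xi$.
Also, as $\xi\to\infty$ along the positive real or imaginary axis,
\[
|J_\nu|+|J_{\nu+1}|\asymp|\xi|^{-1/2}\e^{\Im\xi},\qquad
|W_\nu|+|W_{\nu+1}|\asymp|\xi|^{-1/2}\e^{-\Im\xi};
\]
see \cite[\S\S10.5, 10.17]{NIST}. Since $|N\zeta|\gtrsim Nh\ge\lambda$, we obtain
\begin{equation}\label{eq:bessel}
|V^Z|\asymp v^Z,\qquad|\det(V^J,V^W)|=\frac{2}{\pi|\sin\phi|}.
\end{equation}
We have $c=c_0+O(N^{-\gamma})$, $\eta\le N^{-\gamma}$ and
$1+|t|\lesssim N|\sin\phi|$. Hence \eqref{eq:res} gives
\begin{equation}\label{eq:out}
|r^Z|\lesssim v^Z,\qquad|R^J|\lesssim\frac{\eta}{Nv^W},\qquad
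|R^W|\lesssim\frac{\eta}{Nv^J}.
\end{equation}

The Casoratian of the two approximants is
\begin{equation}\label{eq:w}
w_n:=r_{n+1}^Jr_n^W-r_n^Jr_{n+1}^W
=\det\begin{pmatrix}c(N+1)T(1)\\c(N)\end{pmatrix}\det(V^J,V^W).
\end{equation}
Since $c(N+1)=c(N)+O(1/N)$, Lemma~\ref{lem:T} gives
\[
c(N+1)T(1)=c(N)\e^{\phi E}+O\big((1+|t|)/N\big).
\]
The first determinant in \eqref{eq:w} is thus
$\sin\phi\,[1+O(N^{-\gamma})+O(1/\lambda)]$. So $|w_n|\ge1/\pi$ once $\lambda$ and
$n_1$ are large.

Next let $G$ be any one of $\eta$, $\eta\e^{2\chi}$ and $\eta\e^{-2\chi}$. We claim
that there is a summation operator $\Sigma_G$ on the outer range, with
$(\Sigma_Gf)_n-(\Sigma_Gf)_{n-1}=f_n$, such that
\begin{equation}\label{eq:sum}
|f_j|\le G_j/j\ \text{ for all $j$}\quad\Longrightarrow\quad
|(\Sigma_Gf)_n|+|(\Sigma_Gf)_{n-1}|\lesssim G_n.
\end{equation}
To see this, consider the slope $d\log G/d\log N$.
\begin{itemize}
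\item For $G=\eta$ the slope is $-K$, except in case (i) with $|t|<1$, where it is
$-\gamma-(K-\gamma)\kappa$. For large $K$ the latter is $\le-1$ if $\theta<2$. If
$\theta>2$ it is $\ge1$, and $|t|<1$ then corresponds to the larger values of $N$.
\item For $t>0$ we have $\chi=0$. For $t<0$, the factor $\e^{\pm2\chi}$ adds
$\pm2N\Im\phi$ to the slope. This has constant sign and modulus $\gtrsim\lambda$,
so it dominates when $\lambda$ is large.
\end{itemize}
In every case there is a point $n_*$, possibly an end of the range or $+\infty$,
such that the slope is $\le-1$ before $n_*$ and $\ge1$ after it. Let
$(\Sigma_Gf)_n$ be $\sum_{n_*<j\le n}f_j$ for $n\ge n_*$, and
$-\sum_{n<j\le n_*}f_j$ for $n<n_*$. For $j$ between $n_*$ and $n$ we have
$G_j\lesssim G_n\min(j/n,n/j)$, and \eqref{eq:sum} follows.

We now vary the constants. Given a sequence $f$, put
\[
y_n=a_nr_n^J+b_nr_n^W,\qquad a=1+\Sigma_\eta(r^Wf),\qquad
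b=-\Sigma_{\eta\e^{2\chi}}(r^Jf).
\]
Then also $y_n=a_{n-1}r_n^J+b_{n-1}r_n^W$, and we use this formula to define $y$
one step past a finite right end of the range. It follows that \eqref{eq:rec} is
equivalent to
\begin{equation}\label{eq:fix}
f_n=-\big(a_{n-1}R_n^J+b_{n-1}R_n^W\big)/w_n.
\end{equation}
Use the norm $\|f\|=\sup|f_n|Nv_n^W/\eta_n$. By \eqref{eq:out} and \eqref{eq:sum},
\[
|a_n-1|+|a_{n-1}-1|\lesssim\|f\|\,\eta_n,\qquad
|b_n|+|b_{n-1}|\lesssim\|f\|\,\eta_n\e^{2\chi_n}.
\]
So the right-hand side of \eqref{eq:fix} is an affine map of $f$, whose constant
term has norm $O(1)$ and whose linear part has norm $O(\sup\eta)=O(n_1^{-\gamma})$.
For large $n_1$ it is a contraction, and its fixed point has norm $O(1)$. This
gives a solution $P$ with $a=1+O(\eta)$ and $b=O(\eta\e^{2\chi})$.

Interchanging $J$ and $W$, and replacing $\chi$ by $-\chi$, gives $Q$. Both
solutions satisfy \eqref{eq:goal} on the outer range. Their Casoratian is
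$w_n(1+O(\eta))$, so they are independent.

\subsection{The inner range}
Put $\mu_n=N^{-1}+Nh^2$, which is small here. By \eqref{eq:Psi} and \eqref{eq:ode},
\[
|\Psi_n-2|\lesssim\mu_n/N,\qquad|V(N\pm1)-V(N)|\lesssim\mu_n|V(N)|,
\]
with constants independent of $K$ and $\lambda$. For a solution $y$ of
\eqref{eq:rec}, let
\[
d=y-r^Z,\qquad U_n=\frac{|d_n|+N|d_{n+1}-d_n|}{|V^Z(N)|}.
\]
Since $d_{n+1}-2d_n+d_{n-1}=(\Psi_n-2)d_n-R_n^Z$, estimate \eqref{eq:res} gives
\[
U_{n\pm1}\le(1+C_0\mu_n)U_n+O(\eta_n/N),
\]
where $C_0$ is independent of $K$ and $\lambda$. We take $K>2C_0$. Because $Nh$ is
a constant multiple of $N^\kappa$, the sum of $Nh^2$ over the inner range is
$O(\lambda^2)$. Iterating, and writing $\rho_{jn}=\max(j/n,n/j)$, we obtain
\begin{equation}\label{eq:in}
U_n\lesssim\rho_{ln}^{C_0}\,U_l+
\sum_{j\text{ between }l\text{ and }n}\rho_{jn}^{C_0}\,\frac{\eta_j}{j}
\end{equation}
for all $l$ and $n$ in, or adjacent to, the inner range.

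When both ranges are nonempty, let $m$ be the outer index adjacent to the inner
range. At $m$ we have $Nh\asymp1$ and $\chi=O(1)$. Hence $|V^Z|\asymp N^{1/2}$ and
$r_{m+1}^Z-r_m^Z=O(N^{-1/2})$. The values $y_m$ and $y_{m+1}$ are both formed with
the coefficients $a_m,b_m$. Therefore $U_m\lesssim\eta_m$, for $P$ and for $Q$.

\emph{The range $Nh\ge\sigma$.} For inner $n$ with $Nh\ge\sigma$, the ratio
$\rho_{mn}$ is bounded. So \eqref{eq:in} with $l=m$ gives $U_n\lesssim\eta_n$. If
the inner range is nonempty and the outer range is empty, then $\theta>2$ and
$Nh<\sigma$ for all $n\ge n_0$, provided $n_0/n_1$ is large. In that event there is
nothing to estimate. This proves (i), and it supplies the first choice of $Q$ in
the exceptional case of (ii).

\emph{Case} (ii), $\theta<2$. Now $n<m$ and $\eta=N^{-K}$. Since $K>C_0$,
\eqref{eq:in} with $l=m$ gives $U_n\lesssim\eta_n$ on the whole inner range.

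\emph{Case} (ii), $\theta>2$. The inner range is now unbounded. By \eqref{eq:in},
the solution with $U_l=0$ satisfies $U_n\lesssim\eta_n$ for $n\le l$, uniformly in
$l$. Letting $l\to\infty$ along a subsequence, we get solutions $\widehat P$ and
$\widehat Q$ with $U_n\lesssim\eta_n$ on the inner range and at $m$.

These two solutions are independent. Indeed, for fixed $x$ we have
$|V^Z|=O(n^{C_0})$, so their Casoratian is $w_n+O(n^{2C_0-K})$. By
Lemma~\ref{lem:reg}, both rows of the first determinant in \eqref{eq:w} are
regular. That determinant is therefore $\sqrt t$ times a function analytic in
$(t,z)$, and it equals $\sin\phi$ at $z=0$. Hence $|w_n|\to2/\pi$ as $n\to\infty$.

If the outer range is empty, we are done. Otherwise, the bounds on $U_m$ show that
the Casoratians of $\widehat P-P$ and $\widehat Q-Q$ with $P$ and $Q$ are
$O(\eta_m)$. Both differences are thus of the form $O(\eta_m)P+O(\eta_m)Q$, and in
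particular $\widehat P$ and $Q$ are independent. On the outer range we have
$\eta_m\le\eta_n$ and $v^W\le v^J$. So $\widehat P$ satisfies \eqref{eq:goal} there
as well. If $t>0$, then $v^W=v^J$, and the same is true of $\widehat Q$. If $t<0$,
then $\widehat Q$ is the second choice in (ii). Theorem~\ref{thm:1} is proved.
\qed

\section{Two examples}

The first example disproves \cite[Theorem 1]{CL}. It also shows that the condition
$N|t|^{1/2}\ge\sigma$ cannot be removed from part (i).

\begin{exa}\label{ex:1}
Consider
\[
y_{n+1}-\Big(2-\frac xn+\frac1{n^3}\Big)y_n+y_{n-1}=0.
\]
Here $\theta=1$, $N=n$ and $\nu=1$. As $t\to0^+$ we have $\phi\sim\sqrt t$, and
every solution of \eqref{eq:zeta} satisfies $\zeta\sim2\sqrt t$. Suppose that some
solution $P_n(x)$ satisfies \eqref{eq:exp} and \eqref{eq:CL} with $p=0$, for
$n\ge n_0$ and small $t>0$.

Fix $n$ and let $x\to0^+$. The factor in front of the bracket in \eqref{eq:exp}
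tends to $\sqrt{2n}$, while $J_1(n\zeta)\sim\sqrt{nx}$ and $J_2(n\zeta)=O(x)$.
Therefore
\[
\limsup_{x\to0^+}\left|\frac{P_n(x)}{\sqrt{2x}}-n\right|\le M_0\qquad(n\ge n_0).
\]
Along a subsequence, $P_n(x)/\sqrt{2x}$ converges for $n=n_0,n_0+1$, and hence for
all $n\ge n_0$. The limit is $n+d_n$ with $|d_n|\le M_0$, and it solves the equation
at $x=0$. Thus
\[
d_{n+1}-2d_n+d_{n-1}=n^{-2}+O(n^{-3}).
\]
Summing twice gives $d_n=Cn-\log n+O(1)$. This is unbounded for every $C$, a
contradiction.
\end{exa}

The second example shows that the exception in part (ii) is unavoidable.

\begin{exa}\label{ex:2}
Let $\theta>2$, $A_n=-n^{-\theta}$, $\beta_2=0$ and $I=(-\infty,0)$. By
Lemma~\ref{lem:reg} and Borel's lemma, we can choose $B_n$ so that all the $c_s$
are bounded. Replacing $B_n$ by $B_n+\e^{-n}$ does not change the $c_s$. Suppose
that for some large $p$ the two equations have solutions $Q$ and $Q^*$,
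respectively, satisfying \eqref{eq:CL} with $Z=W$ on all of $I$.

For $x\le-1$ and $Nh<1$ we have $|V^W|\lesssim n^C$, with $C$ independent of $p$.
So the Casoratian of $Q$ and $Q^*$ tends to $0$ as $n\to\infty$, and
\begin{equation}\label{eq:ex}
Q_{n+1}Q^*_n-Q_nQ^*_{n+1}=\sum_{j>n}\e^{-j}Q_jQ_j^*.
\end{equation}
Fix a large $n$, and let $x\to-\infty$. On the positive imaginary axis, $W_\nu$ is
a constant multiple of the positive function $K_\nu$. Hence the terms of the sum
with $Nh\ge1$ all have nearly the same argument, and together they have modulus
$\gtrsim(v^W_{n+1})^2$.

The other terms have $j>|x|^{1/(\theta-2)}$, and they contribute
$O(\exp(-\frac12|x|^{1/(\theta-2)}))$. This is negligible in comparison, because
$\chi=O(|x|^{1/\theta})$ by \eqref{eq:CLzeta}. On the other hand, the left-hand
side of \eqref{eq:ex} is $O(v_n^Wv_{n+1}^W)$, and $v_n^W/v_{n+1}^W\to0$ since
$\chi_n-\chi_{n+1}\to\infty$. This is a contradiction. So at least one of the two
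equations has no solution $Q$ satisfying \eqref{eq:CL} for all $t<0$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BL} Z. Benzaid and D. A. Lutz, Asymptotic representation of solutions of
perturbed systems of linear difference equations, \emph{Stud. Appl. Math.}
\textbf{77} (1987), 195--221.

\bibitem{BT} G. D. Birkhoff and W. J. Trjitzinsky, Analytic theory of singular
difference equations, \emph{Acta Math.} \textbf{60} (1933), 1--89.

\bibitem{CL} L.-H. Cao and Y.-T. Li, Linear difference equations with a transition
point at the origin, \emph{Anal. Appl.} \textbf{12} (2014), 75--106. Statements
and numbering are quoted from arXiv:1303.4846.

\bibitem{GBV} J. S. Geronimo, O. Bruno and W. Van Assche, WKB and turning point
theory for second-order difference equations, \emph{Oper. Theory Adv. Appl.}
\textbf{154} (2004), 101--138.

\bibitem{Le} N. Levinson, The asymptotic nature of solutions of linear systems of
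differential equations, \emph{Duke Math. J.} \textbf{15} (1948), 111--126.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic
Press, New York, 1974.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{WW1} Z. Wang and R. Wong, Asymptotic expansions for second-order linear
difference equations with a turning point, \emph{Numer. Math.} \textbf{94} (2003),
147--194.

\bibitem{WW2} Z. Wang and R. Wong, Linear difference equations with transition
points, \emph{Math. Comp.} \textbf{74} (2005), 629--653.

\bibitem{WL} R. Wong and H. Li, Asymptotic expansions for second-order linear
difference equations, \emph{J. Comput. Appl. Math.} \textbf{41} (1992), 65--94.

\bibitem{WZ} R. Wong and Y.-Q. Zhao, Recent advances in asymptotic analysis,
arXiv:2204.09305.

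\bibitem{Ya} D. R. Yafaev, Spectral theory of Jacobi operators with increasing
coefficients. The critical case, arXiv:2305.19680.

\end{thebibliography}
\end{document}
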